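\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof of inelasticity for nearly equal solitons\\ of the BBM equation, with the sharp size of the defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the collision of two solitons of speeds $\pm\mu_0$, with $\mu_0$ small, for the equation
$$(1-\lambda\px^2)\partial_t u+\px(\px^2u-u+u^2)=0,\qquad 0<\lambda<1.$$
Martel and Merle showed that both solitons survive the collision and that it is inelastic. We give a short proof of their theorem. The stability part uses one corrector and one energy functional. Inelasticity then follows from an exact identity, obtained by testing the equation against a long wave. The proof also closes the gap between the known upper and lower bounds: the residue has size $\mu_0^{5/2}|\ln\mu_0|$ in $H^1$, and each final speed differs from $\pm\mu_0$ by an amount of size $\mu_0^4|\ln\mu_0|^2$.
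\end{abstract}

\section{Introduction}

Fix $\lambda\in(0,1)$. The equation
\begin{equation}\label{BBM}\tag{BBM}
(1-\lambda\px^2)\partial_t u+\px(\px^2u-u+u^2)=0,\qquad t,x\in\RR,
\end{equation}
is the long wave model of Peregrine \cite{Pe} and Benjamin, Bona and Mahony \cite{BBM}, rescaled and written in the frame of one of its solitons (see \cite[Section 2.1]{MMM}). Its flow is global in $H^1$ and preserves
$$
M(u)=\frac12\int (u^2+\lambda u_x^2),\qquad E(u)=\frac12\int(u^2+u_x^2)-\frac13\int u^3 .
$$
With $m=1-\lambda\px^2$, the equation reads $m u_t=\px E'(u)$. Its solitons are the solutions $Q_\mu(x-\mu t-x_0)$, $\mu>-1$, where
$$
Q_\mu(x)=(1+\mu)\,Q\Big(\sqrt{\tfrac{1+\mu}{1+\lambda\mu}}\,x\Big),\qquad Q(x)=\frac{3}{2\cosh^2(x/2)} .
$$

\subsection{Earlier work on slow collisions}

For the KdV equation ($\lambda=0$), LeVeque \cite{Le} read off from the explicit $2$-soliton that two nearly equal solitons exchange their sizes while staying far apart. Mizumachi \cite{Mi03} proved that the interaction is also repulsive for the cubic and quartic gKdV equations. Martel and Merle described the whole collision and proved that it is inelastic, first for the quartic equation \cite{MMq} and then for \eqref{BBM} \cite{MM}. Pilod and Valet \cite{PV} extended the stability part to the Zakharov--Kuznetsov equation. The collision of a large and a small soliton of \eqref{BBM} is treated in \cite{MMM}.

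The proof in \cite{MM} builds an approximate solution with four correction terms and controls the error with two almost monotone functionals. Inelasticity is then obtained by contradiction. This step combines a stability theorem around the exact solution, an approximate symmetry, decay in space and refined modulation equations. Several of the arguments are carried out in \cite{MMq}.

\subsection{Main result}

Set
$$
\kappa=\tfrac3{10}(15+10\lambda-\lambda^2),\qquad \alpha=\frac{72}{\kappa}=\frac{240}{15+10\lambda-\lambda^2},\qquad Y_0=\ln(\alpha/\mu_0^2).
$$

\begin{theorem}[Inelastic collision and size of the defect]\label{TH}
Let $\lambda\in(0,1)$. There are $C,c,\mu_*>0$ with the following property. For $0<\mu_0<\mu_*$, let $U$ be the unique solution of \eqref{BBM} such that
\begin{equation}\label{defU}
\lim_{t\to-\infty}\big\|U(t)-Q_{-\mu_0}(\cdot+\mu_0t-\tfrac12Y_0+\ln2)-Q_{\mu_0}(\cdot-\mu_0t+\tfrac12Y_0-\ln 2)\big\|_{H^1}=0 .
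\end{equation}
Then there are $C^1$ functions $\mu_1,\mu_2,y_1,y_2$ on $\RR$ such that $w(t)=U(t)-\sum_{j=1,2}Q_{\mu_j(t)}(\cdot-y_j(t))$ satisfies the following.
\begin{enumerate}
\item[\rm(i)] Stability. For all $t\in\RR$,
\begin{gather}
\|w(t)\|_{H^1}\le C\mu_0^2|\ln\mu_0|^{1/2},\qquad \Big|\min_{\RR}(y_1-y_2)-Y_0\Big|\le C\mu_0^2|\ln\mu_0|^2,\label{th1}\\
\sum_{j=1,2}|\mu_j(t)+(-1)^j\mu_0\tanh(\mu_0t)|+\sum_{j=1,2}|\dot y_j(t)-\mu_j(t)|\le C\mu_0^2|\ln\mu_0|.\label{th2}
\end{gather}
\item[\rm(ii)] Asymptotics and defect. The limits $\mu_j^+=\lim_{+\infty}\mu_j$ exist, and
\begin{gather}
\lim_{t\to+\infty}\|w(t)\|_{H^1(x>-\frac{99}{100}t)}=0,\label{th3}\\
c\mu_0^{5/2}|\ln\mu_0|\le\liminf_{t\to+\infty}\|w(t)\|_{H^1}\le\limsup_{t\to+\infty}\|w(t)\|_{H^1}\le C\mu_0^{5/2}|\ln\mu_0|,\label{th4}\\
c\mu_0^4|\ln\mu_0|^2\le(-1)^{j+1}\mu_j^+-\mu_0\le C\mu_0^4|\ln\mu_0|^2\qquad(j=1,2).\label{th5}
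\end{gather}
\end{enumerate}
\end{theorem}

\noindent\emph{Comments on the result.}

\smallskip
1. Theorem \ref{TH} contains Theorem 1 of \cite{MM}, with the exponent $\sigma$ of that statement equal to $1$. The lower bounds there are $c\mu_0^3$ in \eqref{th4} and $c\mu_0^5$ in \eqref{th5}, and the gap with the upper bounds is left as an open problem. We do not treat Theorem 2 of \cite{MM}, which concerns perturbations of $U$.

\smallskip
2. In the arXiv version of \cite{MM}, the terms $\frac12Y_0$ in \eqref{defU} are printed with the opposite signs, which defines the time translate $U(\cdot+Y_0/\mu_0)$. Only the $\tanh$ profile in \eqref{th2} is affected by this choice, and it requires the signs given here.

\smallskip
3. The results that we quote are stated in Appendix \ref{AP:quoted}. They are the Cauchy theory, the existence and uniqueness of $U$, and the standard spectral and stability theory of \emph{one} soliton. All of them are also inputs of \cite{MM}. No result on collisions is used.

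\subsection{Strategy of the proof}

(1) We add to the two solitons one corrector, of size $e^{-(y_1-y_2)}\lesssim\mu_0^2$. It is essentially the first corrector of \cite{MM}. The remaining error $S$, of size $\mu_0^3|\ln\mu_0|$, is estimated but never computed.

\smallskip
(2) We absorb $S$ by adding a linear term to an energy--mass functional of the type used in \cite{MMT,MM}. Such a term appears in \cite{PV}, following \cite{MN}. Here $S$ need not be the derivative of an $L^2$ function, so we use the damped primitive $(\px-\mu_0)^{-1}S$. We also let the weight in the mass vary slowly, as in \cite{MMnls}. Its flux then needs no sign, and one functional covers the approach and the collision. Afterwards, the conservation laws and the monotonicity argument of \cite{MM01,MMT,DiMa} suffice.

\smallskip
(3) The main new step is the lower bound. Long linear waves of \eqref{BBM} travel at speed $-1$. Testing the equation against such a wave expresses the emitted radiation as a space-time integral of $U^2$. The estimates of step (2) give its leading term, which is a nonzero multiple of $\lambda^2$. The idea that the balance of $\int u$ determines the shelf behind a soliton is classical in formal perturbation theory \cite{KN}. For wave equations, inelasticity was proved by detecting radiation directly in \cite{MMw}.

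\medskip
\noindent\emph{Notation.} We write $\la f,g\ra=\int fg$, $\|\cdot\|=\|\cdot\|_{H^1}$ and $\Lambda Q_\mu=\partial_\mu Q_\mu$. Constants, including those in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $\lambda$, and $\mu_0$ is small in terms of $\lambda$. Thus $Y_0\simeq|\ln\mu_0|$. We set
$$
\eta=\frac{\mu_0}{Y_0},\qquad \delta=\mu_0^{5/2}Y_0,\qquad \rho=\frac\lambda{1000},\qquad T=\frac{10\,Y_0}{\rho\mu_0}.
$$
The function $Y(t)=Y_0+2\ln\cosh(\mu_0t)$ satisfies $\frac12\ddot Y=\alpha e^{-Y}=\mu_0^2\cosh^{-2}(\mu_0t)$. The reference trajectory $\bar\Gamma=(\bar\mu_1,\bar\mu_2,\bar y_1,\bar y_2)$ is given by
$$
\bar y_1=-\bar y_2=\tfrac12Y,\qquad \bar\mu_1=-\bar\mu_2=\tfrac12\dot Y=\mu_0\tanh(\mu_0t).
$$

\section{An approximate solution with one corrector}

For $\Gamma=(\mu_1,\mu_2,y_1,y_2)$, let
$$
y=y_1-y_2,\quad R_j=Q_{\mu_j}(\cdot-y_j),\quad R=R_1+R_2,\quad \Lambda R_j=\partial_{\mu_j}R_j,\quad Q_j=Q(\cdot-y_j),
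$$
and let $d(x)$ be the distance from $x$ to $[y_2,y_1]$. We call $\Gamma$ \emph{admissible} if $|\mu_j|\le2\mu_0$ and $y\ge Y_0-2$. The size of the error will be
$$s=\mu_0^2Y_0e^{-y/2}\lesssim\mu_0^3Y_0 .$$

\begin{proposition}[Approximate solution]\label{PR:V}
There are smooth functions $W(x;y_1,y_2)$, $S(x;\Gamma)$ and $c_j(\Gamma)$ such that the following hold for admissible $\Gamma$, with $V=R+W$.
\begin{itemize}
\item[\rm(i)] The function $W$ and each of its derivatives in $(x,y_1,y_2)$ are $O(e^{-y}e^{-d/2})$. In particular, $\|W\|_{L^\infty}\lesssim\mu_0^2$ and $\|W\|\lesssim\sqrt y\,e^{-y}\lesssim\mu_0^2Y_0^{1/2}$.
\item[\rm(ii)] Along any $C^1$ path $\Gamma(t)$,
\begin{equation}\label{eqV}
mV_t-\px E'(V)=m\cM+S,\qquad \cM=\sum_{j=1,2}\big(a_j\Lambda R_j+b_j\partial_{y_j}V\big),
\end{equation}
where $a_j=\dot\mu_j+(-1)^j\alpha e^{-y}+c_j$ and $b_j=\dot y_j-\mu_j$.
\item[\rm(iii)] For $j=1,2$,
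\begin{equation}\label{estS}
|c_j|+\|S\|_{L^1}+\|\partial_{y_j}S\|_{L^1}+\mu_0\|\partial_{\mu_j}S\|_{L^1}\lesssim s,\qquad |\la S,R_j\ra|\lesssim\mu_0s .
\end{equation}
\end{itemize}
\end{proposition}

\subsection{Determination of the corrector}

Let $L=-\px^2+1-2Q$ and $\theta(x)=(1+e^x)^{-2}$, so that $Q=6e^x\theta$.

\begin{lemma}\label{LE:A}
There are a constant $A_\infty$ and a smooth function $A$ such that
\begin{equation}\label{eqA}
(LA)'=72\theta'+\alpha\, m\Lambda Q,
\end{equation}
and such that $A-A_\infty\theta$ and all its derivatives are $O(e^{-3|x|/4})$.
\end{lemma}

\begin{proof}
Let $f=72\theta-\alpha\int_x^\infty m\Lambda Q$ and $A_\infty=f(-\infty)$. The function $f_0=f-A_\infty L\theta$ and all its derivatives are $O(e^{-3|x|/4})$. By \eqref{idM} and \eqref{idI},
$$
\la f_0,Q'\ra=\la f,Q'\ra=12\int e^{-x}QQ'-\alpha\la m\Lambda Q,Q\ra=72-\alpha\kappa=0 .
$$
Hence $f_0=LA_0$ for some $A_0\in H^2$. The formula $A_0=\frac12e^{-|x|}*(2QA_0+f_0)$ gives the decay of $A_0$, and then of its derivatives. Take $A=A_0+A_\infty\theta$.
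\end{proof}

\subsection{Proof of Proposition \ref{PR:V}}

Write $A_1=A(x-y_1)$ and $A_2=A(y_2-x)$, and define $\theta_1,\theta_2$ in the same way. Then
$$W=e^{-y}(A_1+A_2-A_\infty)$$
satisfies (i). Since $E'(R)=-\sum_j\mu_jmR_j-2R_1R_2$, identity \eqref{eqV} holds with $c_j$ replaced by $0$ and $S$ replaced by
$$
S_0=\sum_j\mu_jm\partial_{y_j}W+\alpha e^{-y}m(\Lambda R_1-\Lambda R_2)+\px\big(2R_1R_2+W_{xx}-W+2RW+W^2\big).
$$
Let $\partial$ denote any of the operators $\mathrm{Id}$, $\partial_{y_1}$, $\partial_{y_2}$. We claim that
\begin{equation}\label{estS0}
\|\partial S_0\|_{L^1}+\mu_0\|\partial\partial_{\mu_j}S_0\|_{L^1}\lesssim s .
\end{equation}

First let $\mu_1=\mu_2=0$. Then $R_1R_2=36e^{-y}\theta_1\theta_2$, and \eqref{eqA} gives
$$
S_0=\px\Big\{e^{-y}\big[72(1-\theta_1)(1-\theta_2)+2Q_1(A_2-A_\infty)+2Q_2(A_1-A_\infty)\big]+W^2\Big\}.
$$
Each product in the square bracket is $O(e^{-3(y+d)/4})$, and so are its derivatives. Thus $\|\partial S_0\|_{L^1}\lesssim ye^{-7y/4}\lesssim s$ in this case.

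It remains to bound $\partial\partial_{\mu_j}S_0$ for all admissible $\Gamma$. By (i), all terms except $2\px(R_1R_2)$ contribute $O(ye^{-y})$ in $L^1$. For that term, write
$$
\px(R_1R_2)=\beta R_1R_2,\qquad \beta=-\sum_jk_j\tanh\frac{k_j(x-y_j)}2,\qquad k_j=\sqrt{\tfrac{1+\mu_j}{1+\lambda\mu_j}}=1+O(\mu_0).
$$
The functions $\partial\beta$ and $\partial\partial_{\mu_j}\beta$ are bounded, and $|\partial\beta|\lesssim\mu_0+\sum_je^{-|x-y_j|/2}$ on $[y_2,y_1]$. With $q=e^{-(1-C\mu_0)y}$, we also have
$$|\partial(R_1R_2)|\lesssim qe^{-d},\qquad |\partial\partial_{\mu_j}(R_1R_2)|\lesssim(y+d)qe^{-d}.$$
Therefore $\|\partial\partial_{\mu_j}S_0\|_{L^1}\lesssim y(1+\mu_0y)q$. This is $O(\mu_0Y_0e^{-y/2})$ for $y\ge Y_0-2$. Integrating in $(\mu_1,\mu_2)$ from $0$ completes the proof of \eqref{estS0}.

Finally, set
$$c_j=\frac{\la S_0,R_j\ra}{\la m\Lambda R_j,R_j\ra},\qquad S=S_0-\sum_jc_jm\Lambda R_j .$$
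The denominator is $\kappa+O(\mu_0)$, so \eqref{estS0} gives the first part of \eqref{estS}. For $k\ne j$, we have $\la S,R_j\ra=-c_k\la m\Lambda R_k,R_j\ra=O(se^{-3y/4})$, which gives the second part. \qed

\section{Stability tools}

\subsection{Decomposition around the approximate solution}

A solution $u$ which is close in $H^1$ to some admissible $V$ has a locally unique decomposition
\begin{equation}\label{orth}
u(t)=V(\cdot\,;\Gamma(t))+\eps(t),\qquad \la\eps,mR_j\ra=\la\eps,mR_j'\ra=0\quad(j=1,2),
\end{equation}
with $\Gamma$ of class $C^1$. This follows from the implicit function theorem, since the Jacobian matrix of the four conditions is close to a diagonal matrix with entries $-\kappa$ and $\la mQ',Q'\ra$. We call the decomposition \emph{admissible} if $\Gamma$ is admissible and $\|\eps\|\le\eta$. By \eqref{eqV},
\begin{equation}\label{eqeps}
\eps_t=m^{-1}(N_x-S)-\cM,\qquad N=-\eps_{xx}+\eps-2V\eps-\eps^2 .
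\end{equation}

\begin{lemma}[Modulation equations]\label{LE:mod}
For an admissible decomposition,
\begin{equation}\label{mod1}
|\la N,R_j'\ra|\lesssim\eta\|\eps\|,\qquad |a_j|\lesssim\eta\|\eps\|+\mu_0s,\qquad |b_j|\lesssim\|\eps\|+s .
\end{equation}
In particular,
\begin{equation}\label{mod2}
|\dot\mu_j+(-1)^j\alpha e^{-y}|\lesssim\eta\|\eps\|+s,\qquad|\dot\mu_j|\lesssim\mu_0^2,\qquad|\dot y_j-\mu_j|\lesssim\|\eps\|+s\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
The function $W$, and the overlap of the two solitons, are $O(e^{-3y/4})=O(\eta)$. Differentiating \eqref{eqQ} in $x$ and using \eqref{orth}, we get
$$\la N,R_j'\ra=-\la2(V-R_j)\eps+\eps^2,R_j'\ra=O(\eta\|\eps\|).$$
Next, differentiate the orthogonality conditions in time:
\begin{align*}
\la m\cM,R_j\ra&=-\la N,R_j'\ra-\la S,R_j\ra+\dot\mu_j\la\eps,m\Lambda R_j\ra,\\
\la m\cM,R_j'\ra&=-\la N,R_j''\ra-\la S,R_j'\ra+\dot\mu_j\la\eps,m\Lambda R_j'\ra-\dot y_j\la\eps,mR_j''\ra .
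\end{align*}
Let $B=\sum_j(|a_j|+|b_j|)$. By parity, the left sides equal $a_j\la m\Lambda R_j,R_j\ra$ and $-b_j\la mR_j',R_j'\ra$, up to $O(\eta B)$. Since $|\dot\mu_j|\le|a_j|+C\mu_0^2$ and $|\dot y_j|\le|b_j|+2\mu_0$, we obtain from \eqref{estS}
$$|a_j|\lesssim\eta\|\eps\|+\mu_0s+\eta B,\qquad|b_j|\lesssim\|\eps\|+s+\eta B .$$
Hence $B\lesssim\|\eps\|+s$, and the lemma follows.
\end{proof}

We will use the coercivity estimate
\begin{equation}\label{coer}
\int(\eps_x^2+\eps^2-2R\eps^2)\ge c\|\eps\|^2 .
\end{equation}
As in \cite{MMT}, it follows from (Q2) in Appendix \ref{AP:quoted}. Take a partition $\chi_1^2+\chi_2^2=1$ which separates the solitons, with $|\chi_j'|\lesssim1/Y_0$, and apply (Q2) to $\chi_j\eps$. The errors, including those in the orthogonality conditions, cost $O(\|\eps\|^2/Y_0)$.

\subsection{Energy estimate in the interaction region}

Fix a smooth function $\chi$ such that $\chi(x)=\pm1$ for $\pm x\ge\frac14$. Set
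$$
\Phi(t,x)=\bar\mu_1(t)\,\chi(x/Y_0),\qquad G(t,x)=-\int_x^\infty e^{\mu_0(x-x')}S(x';\Gamma(t))\,dx',
$$
so that $G_x=S+\mu_0G$. Define
$$
\cF=\int\Big[\frac12(\eps_x^2+\eps^2)-V\eps^2-\frac13\eps^3+\frac12\Phi\,(\eps^2+\lambda\eps_x^2)-G\eps\Big].
$$

\begin{proposition}[Energy estimate]\label{PR:F}
Let $u$ be a smooth solution whose decomposition satisfies, on some time interval,
\begin{equation}\label{boot}
\|\eps\|\le\eta,\qquad|\mu_j-\bar\mu_j|\le\eta,\qquad|y_j-\bar y_j|\le1 .
\end{equation}
Then, on this interval,
\begin{equation}\label{estF}
\cF\ge c\|\eps\|^2-C\frac{s^2}{\mu_0},\qquad|\dot\cF|\lesssim\Theta:=\eta\|\eps\|^2+\mu_0^{1/2}s\|\eps\|+s^2 .
\end{equation}
\end{proposition}

\begin{proof}
The decomposition is admissible. By \eqref{estS} and \eqref{mod2}, we have $\|S_t\|_{L^1}\lesssim\mu_0s$. Young's convolution inequality then gives
\begin{equation}\label{estG}
\|G\|_{L^\infty}\lesssim s,\qquad\|G\|_{L^2}\lesssim\mu_0^{-1/2}s,\qquad\|G_t\|_{L^2}\lesssim\mu_0^{1/2}s .
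\end{equation}
The weight satisfies $|\Phi|\lesssim\mu_0$ and $\Phi(t,y_j)=\bar\mu_j$, and its derivatives in $t$ and $x$ are $O(\eta)$. Together with \eqref{mod2}, this yields
\begin{equation}\label{estPhi}
|\Phi-\mu_j|\lesssim\eta(1+|x-y_j|),\qquad\|V_t+\Phi V_x\|_{L^\infty}\lesssim\eta .
\end{equation}
The lower bound on $\cF$ follows from \eqref{coer} and \eqref{estG}.

Let $K=N-G+m(\Phi\eps)$. Then
$$
\dot\cF=\la K,\eps_t\ra-\int V_t\eps^2+\lambda\la(\Phi_x\eps)_x,\eps_t\ra+\frac12\int\Phi_t(\eps^2+\lambda\eps_x^2)-\la G_t,\eps\ra .
$$
By \eqref{eqeps} and \eqref{mod1}, $\|\eps_t\|_{L^2}\lesssim\|\eps\|+s$. Hence the last three terms are $O(\Theta)$. We split the first term as
$$
\la K,\eps_t\ra=\la N-G,m^{-1}(N_x-S)\ra+\la\Phi\eps,N_x-S\ra-\la K,\cM\ra=F_1+F_2-F_3 .
$$

\emph{The term $F_1$.} We have $N_x-S=(N-G)_x+\mu_0G$, and $m^{-1}\px$ is skew-symmetric. Since $\|m^{-1}N\|_{L^2}\lesssim\|\eps\|$, estimate \eqref{estG} gives
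$$F_1=\mu_0\la m^{-1}(N-G),G\ra=O(\Theta).$$

\emph{The term $F_2$.} We have $|\la\Phi\eps,S\ra|\lesssim\mu_0s\|\eps\|$. Integrating by parts,
$$
\la\Phi\eps,N_x\ra=-\int\Phi V_x\eps^2+\int\Phi_x\Big(-\frac32\eps_x^2-\frac12\eps^2+V\eps^2+\frac23\eps^3\Big)+\frac12\int\Phi_{xxx}\eps^2 .
$$
By \eqref{estPhi}, it follows that $F_2-\int V_t\eps^2=O(\Theta)$.

\emph{The term $F_3$.} Clearly $|\la K,\Lambda R_j\ra|\lesssim\|\eps\|+s$. By \eqref{orth} and the equation of $G$,
$$
\la K,R_j'\ra=\la N,R_j'\ra+\la S+\mu_0G,R_j\ra+\la(\Phi-\mu_j)\eps,mR_j'\ra=O(\eta\|\eps\|+\mu_0s),
$$
where we used \eqref{mod1}, \eqref{estS}, \eqref{estG} and \eqref{estPhi}. The same bound holds for $\la K,\partial_{y_j}W\ra$, because $\partial_{y_j}W$ is $O(\eta)$ in $L^1\cap H^1$. By \eqref{mod1}, we conclude that $|F_3|\lesssim(\|\eps\|+s)(\eta\|\eps\|+\mu_0s)\lesssim\Theta$.
\end{proof}

\subsection{Monotonicity of the mass on the right}

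Let $\varphi(x)=(1+e^{-\rho x})^{-1}$, so that $|\varphi''|\le\rho\varphi'$. Set
$$I(t,z)=\frac12\int\varphi(x-z)(U^2+\lambda U_x^2)(t,x)\,dx .$$
This quantity is nonincreasing in $z$. The next lemma is a form of the monotonicity property of \cite{Di,Mi04,DiMa}.

\begin{lemma}[Almost monotonicity]\label{LE:I}
If $U$ has an admissible decomposition and $\dot z(t)\ge-0.995$, then
$$\frac d{dt}I(t,z(t))\le C\sum_{j=1,2}e^{-\rho|z(t)-y_j(t)|}.$$
\end{lemma}

\begin{proof}
Equation \eqref{BBM} can be written as
\begin{equation}\label{transport}
\lambda U_t=U_x-h_x,\qquad h=m^{-1}\big((1-\lambda)U+\lambda U^2\big).
\end{equation}
Write $\varphi'$ for $\varphi'(x-z)$. Integration by parts, justified by approximation with smooth solutions, gives
$$
\frac d{dt}I=-\frac12\int\varphi'\big[(1+\dot z)U^2+(1+\lambda\dot z)U_x^2\big]+\frac23\int\varphi'U^3+\int\varphi'Uh_{xx}.
$$
Let $\|\cdot\|_*$ be the norm of $L^2(\varphi'dx)$. Translation by $x'$ has norm at most $e^{\rho|x'|/2}$ on this space. The operator $m^{-1}$ is the convolution with $e^{-|x|/\sqrt\lambda}/(2\sqrt\lambda)$, so its norm is at most $1+\rho$. Since $\lambda h_{xx}=(m^{-1}-1)((1-\lambda)U+\lambda U^2)$, we find
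$$
\frac d{dt}I\le\Big(\frac\rho\lambda-\frac1{400}\Big)\|U\|_*^2+3\|U\|_*\|U^2\|_*\le-\frac1{1000}\|U\|_*^2+C\|U^2\|_*^2 .
$$
Finally, $U^4\le2(U-R)^2U^2+CR^2$, and $\|U-R\|_{L^\infty}\lesssim\eta$ is small. The right side is thus at most $C\int\varphi'R^2$, which gives the result.
\end{proof}

\section{Global stability of the two solitons}

\subsection{Approach and collision}

Let $\gamma(t)=e^{\mu_0\min(t,0)/2}$.

\begin{proposition}[Description of $U$ up to time $T$]\label{PR:coll}
The solution $U$ has an admissible decomposition on $(-\infty,T]$, and there
\begin{equation}\label{coll}
\|\eps\|\lesssim\delta\gamma,\qquad|\mu_j-\bar\mu_j|\lesssim\mu_0^2Y_0\gamma,\qquad|y_j-\bar y_j|\lesssim\mu_0Y_0^2\gamma .
\end{equation}
\end{proposition}

\begin{proof}
We follow the compactness scheme of \cite{Ma05}. For $n>T$, let $u_n$ be the smooth solution with $u_n(-n)=V(\cdot\,;\bar\Gamma(-n))$. Consider the largest interval $[-n,t^*]\subset[-n,T]$ on which its decomposition satisfies \eqref{boot}. We prove \eqref{coll} on this interval, with constants independent of $n$. Since \eqref{coll} strictly improves \eqref{boot}, this shows that $t^*=T$.

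\emph{Control of $\eps$.} Let $g(t)=e^{-\mu_0|t|}$. By \eqref{boot}, $s\lesssim\mu_0^{1/2}\delta g$. Integrating \eqref{estF} from $\cF(-n)=0$, we get
$$
\|\eps(t)\|^2\lesssim\delta^2\gamma(t)^2+\int_{-n}^t(\eta+\mu_0g)\|\eps\|^2 .
$$
We have $\int_\RR\mu_0g=2$, $\eta\ll\mu_0$ and $\eta T\lesssim1$. Gronwall's lemma therefore gives
$$
\|\eps(t)\|^2\lesssim\delta^2\gamma(t)^2+\delta^2\int_{-\infty}^te^{C\eta(t-t')}\big(\eta+\mu_0g(t')\big)\gamma(t')^2\,dt'\lesssim\delta^2\gamma(t)^2 .
$$

\emph{Control of the parameters.} Let $\zeta=\sum_j|\mu_j-\bar\mu_j|$ and $\xi=\sum_j|y_j-\bar y_j|$. Note that $|e^{-y}-e^{-Y}|\lesssim\mu_0^2g^2\xi$. Integrating \eqref{mod2}, we obtain
$$
\zeta(t)\lesssim\mu_0^2Y_0\gamma(t)+\mu_0^2\int_{-n}^tg^2\xi,\qquad\xi(t)\lesssim\int_{-n}^t(\zeta+\mu_0^2Y_0\gamma).
$$
Set $Z(t)=\mu_0^2Y_0+\sup_{[-n,t]}\zeta/\gamma$. The second inequality gives $\xi\lesssim\mu_0^{-1}(1+\mu_0\max(t,0))\gamma Z$. The first one then gives $Z(t)\lesssim\mu_0^2Y_0+\mu_0\int_{-n}^tgZ$. Hence $Z\lesssim\mu_0^2Y_0$, and \eqref{coll} holds for $u_n$.

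\emph{Passage to the limit.} Along a subsequence, $u_n(0)$ converges weakly in $H^1$, and the parameters converge locally uniformly by \eqref{mod2}. By (Q1), $u_n(t)\rightharpoonup u(t)$ for all $t$, where $u$ is a solution. Both \eqref{orth} and \eqref{coll} pass to the limit. In particular $u$ satisfies \eqref{defU}, so $u=U$ by (Q3).
\end{proof}

\subsection{After the collision}

Let $\tau(t)=e^{-\rho\mu_0t/2}$. By the choice of $T$, we have $\tau\lesssim\mu_0^{10}$ on $[T,+\infty)$.

\begin{proposition}[Stability for large time]\label{PR:late}
The admissible decomposition of $U$ extends to $[T,+\infty)$. On this interval, $\|\eps\|\lesssim\delta$ and, for $j=1,2$,
\begin{gather}
\tfrac12\mu_0t\le(-1)^{j+1}y_j\le2\mu_0t,\label{sep}\\
c\|\eps\|^2-C\tau\le\mu_0\big((-1)^{j+1}\mu_j-\mu_0\big)\le C\|\eps\|^2+C\tau .\label{speeds}
\end{gather}
\end{proposition}

\begin{proof}
We work on the largest interval starting at $T$ on which
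\begin{equation}\label{boot2}
\|\eps\|\le\eta,\qquad|\mu_1-\mu_0|+|\mu_2+\mu_0|\le\eta,\qquad y\ge Y_0 .
\end{equation}
There, \eqref{sep} follows from \eqref{coll} at time $T$ and \eqref{mod2}. Hence $W$ and all overlap terms are $O(\tau)$. We expand $M(U)$, $E(U)$ and $I(t,0)$. The terms linear in $\eps$ are $O(\tau)$, by \eqref{orth} and \eqref{eqQ}. Set
$$D_1=M(Q_{\mu_1})-M(Q_{\mu_0}),\qquad D_2=M(Q_{\mu_2})-M(Q_{-\mu_0}).$$
By \eqref{idE} and the mean value theorem, the corresponding differences of energies are $-\nu_jD_j$, where $\nu_j=(-1)^{j+1}\mu_0+O(\eta)$. The values of $M(U)$ and $E(U)$ are given by \eqref{defU}. Thus
\begin{gather*}
D_1+D_2=-M(\eps)+O(\tau),\qquad\nu_1D_1+\nu_2D_2=\frac12\int(\eps_x^2+\eps^2-2R\eps^2)+O(\|\eps\|^3+\tau),\\
I(t,0)=M(Q_{\mu_0})+D_1+O(\|\eps\|^2+\tau).
\end{gather*}
Solving the first two equations and using \eqref{coer}, we find that $\mu_0D_1$ and $-\mu_0D_2$ both lie between $c\|\eps\|^2-C\tau$ and $C\|\eps\|^2+C\tau$. By \eqref{idM}, this is \eqref{speeds}. In particular, $\mu_0D_1(T)\lesssim\delta^2$.

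Lemma \ref{LE:I} gives $I(t,0)\le I(T,0)+C\mu_0^9$. Therefore $D_1(t)\le D_1(T)+C\|\eps(t)\|^2+C\delta^2$, and so
$$\|\eps(t)\|^2\lesssim\delta^2+\mu_0\|\eps(t)\|^2 .$$
Hence $\|\eps\|\lesssim\delta$. Together with \eqref{sep} and \eqref{speeds}, this strictly improves \eqref{boot2}, so the interval is $[T,+\infty)$.
\end{proof}

\begin{proposition}[Asymptotic stability]\label{PR:asym}
The limits $\mu_j^+$ exist, and \eqref{th3} holds.
\end{proposition}

In Appendix \ref{AP:asym}, we deduce this from Lemma \ref{LE:I} and the asymptotic stability of one soliton.

\subsection{Proof of part (i) and of the upper bounds}

We have $w=W+\eps$. Propositions \ref{PR:V}, \ref{PR:coll} and \ref{PR:late}, together with \eqref{mod2}, give \eqref{th2} and the bound on $w$ in \eqref{th1}. Letting $t\to+\infty$ in \eqref{speeds}, we get
\begin{equation}\label{final}
\limsup_{+\infty}\|w\|^2\lesssim\mu_0\big((-1)^{j+1}\mu_j^+-\mu_0\big)\lesssim\liminf_{+\infty}\|w\|^2\lesssim\delta^2 .
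\end{equation}
This proves the upper bounds in \eqref{th4} and \eqref{th5}.

It remains to estimate the minimal distance. Since $y\to+\infty$ as $t\to\pm\infty$, its minimum is attained at some time $t_0$, and $|y(t_0)-Y_0|\le2$. At this time $\dot y_1=\dot y_2$, so \eqref{th2} gives $|\mu_j|\lesssim\mu_0^2Y_0$. Hence $\|U-Q_1-Q_2\|\lesssim\mu_0^2Y_0$. Moreover, $E'(Q_1+Q_2)=-2Q_1Q_2$ is $O(\mu_0^2Y_0)$ in $L^2$. By \eqref{overlap}, at time $t_0$,
$$
E(U)=E(Q_1+Q_2)+O(\mu_0^4Y_0^2)=2E(Q)-72e^{-y}+O(\mu_0^4Y_0^2).
$$
On the other hand, \eqref{idE} gives $E(U)=E(Q_{\mu_0})+E(Q_{-\mu_0})=2E(Q)-\kappa\mu_0^2+O(\mu_0^4)$. Since $\kappa\mu_0^2=72e^{-Y_0}$, we obtain $|y(t_0)-Y_0|\lesssim\mu_0^2Y_0^2$. This completes the proof of (i).

\section{Lower bound on the defect}

\subsection{The wave emitted by the collision}

Fix $\psi_0\in C_c^\infty(-1,1)$ such that $\int\psi_0'\cosh^{-2}=1$. Set
$$\psi(x)=\psi_0(\mu_0x),\qquad P(t)=\int U(t,x)\,(m\psi)(x+t)\,dx .$$
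When we differentiate $P$ using \eqref{BBM}, the terms $\int\psi'U$ cancel. This leaves the exact identity
\begin{equation}\label{eqP}
\dot P(t)=\int\psi'(x+t)\,U^2\,dx+(1-\lambda)\int\psi'''(x+t)\,U\,dx .
\end{equation}

\begin{proposition}[Size of the emitted wave]\label{PR:P}
We have $P(T)=\frac65\lambda^2\mu_0^2Y_0+O(\mu_0^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Information on the solitons.} By Proposition \ref{PR:coll} and \eqref{mod2}, on $[-T,T]$,
\begin{equation}\label{rough}
\|w\|_{L^\infty}+|\dot y_j-\mu_j|+|\dot\mu_j|\lesssim\mu_0^2,\qquad|y_j|\lesssim Y_0 .
\end{equation}
Let $p(t)=Y_0e^{-Y(t)}$. We claim that, for $|t|\le1/\mu_0$ and up to errors $O(\mu_0^2)$,
\begin{equation}\label{three}
\int R_1R_2=36p,\qquad y_1\dot\mu_1+y_2\dot\mu_2=\alpha p,\qquad\mu_1+\mu_2=-\frac\alpha2(1-\lambda)p .
\end{equation}
For such $t$, we have $ye^{-y}=p+O(\mu_0^2)$. Replacing $R_j$ by $Q_j$ in the overlap integrals costs $O(\mu_0^3Y_0^2)$. So the first identity follows from \eqref{overlap}, and the second from \eqref{mod2}. For the third, we use the conservation of $M$. By \eqref{defU}, $M(U)=2M(Q)+O(\mu_0^2)$. On the other hand,
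$$M(U)=2M(Q)+\kappa(\mu_1+\mu_2)+\la mQ_1,Q_2\ra+O(\mu_0^2).$$
Since $mQ=(1-\lambda)Q+\lambda Q^2$, \eqref{overlap} gives $\la mQ_1,Q_2\ra=36(1-\lambda)p+O(\mu_0^2)$. As $36/\kappa=\alpha/2$, the claim follows.

\smallskip
\emph{Step 2. Negligible terms.} We integrate \eqref{eqP} over $[-T,T]$. At time $-T$, the test function is supported in $|x-T|\le1/\mu_0$, far from both solitons. Moreover, $\|w(-T)\|\lesssim\mu_0^{10}$ by \eqref{coll}. Hence $P(-T)=O(\mu_0^2)$.

The map $t\mapsto t+y_j(t)$ has derivative close to $1$. Thus, uniformly in $x$,
\begin{equation}\label{cross}
\int_{-T}^T|\psi^{(k)}(x+t+y_j(t))|\,dt\lesssim\mu_0^{k-1}\qquad(k=1,3).
\end{equation}
By \eqref{rough} and \eqref{cross}, the terms containing $\psi'''R$ and $\psi'Rw$ contribute $O(\mu_0^2)$. Those containing $\psi'''w$ and $\psi'w^2$ contribute $O(T\mu_0^4)$. Therefore
$$
P(T)=\int_{-T}^T\!\int\psi'(x+t)\,(2R_1R_2+R_1^2+R_2^2)\,dx\,dt+O(\mu_0^2).
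$$

\emph{Step 3. The overlap term.} We have $|\psi'(x+t)-\psi'(t)|\lesssim\mu_0^2|x|$ and $\int|x|R_1R_2\lesssim\mu_0^2Y_0^2$. Replacing $\psi'(x+t)$ by $\psi'(t)$ thus costs $O(\mu_0^3Y_0^3)$. By \eqref{three}, the term $2R_1R_2$ contributes $72\int\psi'p\,dt+O(\mu_0^2)$.

\smallskip
\emph{Step 4. The soliton terms.} Expand $\psi'(x+t)$ around $x=y_j$. The first order term vanishes because $Q_{\mu_j}$ is even. The integral remainder contributes $O(\mu_0^2)$ by \eqref{cross}. Moreover, by \eqref{idI} and \eqref{rough},
$$\int R_j^2=(1+\dot y_j)\big(6+3(1+\lambda)\mu_j\big)+O(\mu_0^2).$$
Up to $O(\mu_0^2)$, the term $R_j^2$ therefore contributes
$$
\int_{-T}^T\big(6+3(1+\lambda)\mu_j\big)\frac d{dt}\big[\psi(t+y_j)\big]\,dt=-3(1+\lambda)\int_{-T}^T\psi(t+y_j)\,\dot\mu_j\,dt .
$$
Now insert $\psi(t+y_j)=\psi(t)+y_j\psi'(t)+O(\mu_0^2Y_0^2)$. The error is $O(\mu_0^3Y_0^3)$. We integrate the first term by parts, sum over $j$ and use \eqref{three}. Up to $O(\mu_0^2)$, the two soliton terms give
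$$
3(1+\lambda)\int\psi'\,(\mu_1+\mu_2-y_1\dot\mu_1-y_2\dot\mu_2)\,dt=-\frac32\alpha(1+\lambda)(3-\lambda)\int\psi'p\,dt+O(\mu_0^2).
$$

\emph{Step 5. Conclusion.} We have $\alpha\int\psi'p\,dt=\mu_0^2Y_0$ and $72=\alpha\kappa$. Adding the contributions,
$$
P(T)=\Big(\kappa-\frac32(1+\lambda)(3-\lambda)\Big)\mu_0^2Y_0+O(\mu_0^2)=\frac65\lambda^2\mu_0^2Y_0+O(\mu_0^2).\qedhere
$$
\end{proof}

\begin{remark}
The coefficient vanishes in the integrable case $\lambda=0$. Also, $\frac65\alpha\lambda^2=288\lambda^2/(15+10\lambda-\lambda^2)$ is the height of the tail of the higher order corrector $B_1$ in \cite{MM}.
\end{remark}

\subsection{End of the proof of Theorem \ref{TH}}

We have $\|m\psi\|_{L^2}\lesssim\mu_0^{-1/2}$. Proposition \ref{PR:P} and the Cauchy--Schwarz inequality give, for $\mu_0$ small,
$$\int_{|x+T|\le1/\mu_0}U^2(T,x)\,dx\ge c\mu_0^5Y_0^2=c\delta^2 .$$
This region lies to the left of $-T/2$, so $M(U)-I(T,-T/2)\ge c\delta^2$. By Lemma \ref{LE:I} with $z(t)=-t/2$ and \eqref{sep}, for all $t\ge T$,
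$$
\frac12\int\big(1-\varphi(x+t/2)\big)(U^2+\lambda U_x^2)=M(U)-I(t,-t/2)\ge c\delta^2-Ce^{-\rho T/4}\ge\frac c2\delta^2 .
$$
As $t\to+\infty$, the contribution of the solitons to the left side tends to $0$. Hence $\liminf_{+\infty}\|w\|\gtrsim\delta$. This is the lower bound in \eqref{th4}, and \eqref{final} gives the one in \eqref{th5}. \qed

\appendix

\section{Identities and quoted results}\label{AP:quoted}

\subsection{Identities for solitons}

The following formulas are checked from the expression of $Q_\mu$:
\begin{gather}
E'(Q_\mu)+\mu\,mQ_\mu=0,\label{eqQ}\\
M(Q_\mu)=\frac35\frac{(1+\mu)^{3/2}}{(1+\lambda\mu)^{1/2}}(5+\lambda+6\lambda\mu),\qquad\frac d{d\mu}M(Q_\mu)\Big|_{\mu=0}=\la m\Lambda Q,Q\ra=\kappa,\label{idM}\\
\frac d{d\mu}E(Q_\mu)=-\mu\frac d{d\mu}M(Q_\mu),\label{idE}\\
\int Q_\mu^2=6(1+\mu)\sqrt{(1+\mu)(1+\lambda\mu)},\qquad\int e^{\pm x}Q^2=12 .\label{idI}
\end{gather}
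From $Q=6e^x\theta$ and $Q_1Q_2=36e^{-y}\theta_1\theta_2$ we get, for large $y$,
\begin{equation}\label{overlap}
\int Q_1Q_2=36ye^{-y}+O(e^{-y}),\qquad 2E(Q)-E(Q_1+Q_2)=\int Q_1Q_2^2=72e^{-y}+O(ye^{-2y}).
\end{equation}

\subsection{Quoted results}

\begin{itemize}
\item[(Q1)] \emph{Cauchy problem} \cite{BBM}. Equation \eqref{BBM} is globally well-posed in $H^1$ and preserves $H^k$ regularity. The flow is also weakly continuous: if $u_n(0)\rightharpoonup u(0)$ in $H^1$, then $u_n(t)\rightharpoonup u(t)$ for all $t$. Indeed, $u_n$ is bounded in $H^1$ and $\partial_tu_n$ in $L^2$, so every limit point is a solution. Solutions bounded in $H^1$ are unique, by a Gronwall estimate in $L^2$.

\item[(Q2)] \emph{Linearized operator} \cite{We}. The self-adjoint operator $L$ has kernel $\RR Q'$ and range $(Q')^\perp$ in $L^2$. If $f\in H^1$ and $\la f,mQ\ra=\la f,mQ'\ra=0$, then $\la Lf,f\ra\ge c\|f\|^2$.

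\item[(Q3)] \emph{Multi-solitons} \cite{DiMa}. Given two solitons with different speeds, exactly one $H^1$ solution differs from their sum by $o(1)$ in $H^1$ as $t\to-\infty$.

\item[(Q4)] \emph{Stability of one soliton} \cite{We}. For $\mu>-1$ and $\omega>0$, there is $\omega'>0$ such that $\|u(0)-Q_\mu\|\le\omega'$ implies $\inf_r\|u(t)-Q_\mu(\cdot-r)\|\le\omega$ for all $t\in\RR$.

\item[(Q5)] \emph{Asymptotic stability of one soliton} \cite{Di,Mi04,Ma06}. If $\|u(0)-Q\|$ is small enough, there are $\mu$ close to $0$ and a function $r(t)$, with $\dot r(t)\to\mu$, such that
$$\lim_{t\to+\infty}\|u(t)-Q_\mu(\cdot-r(t))\|_{H^1(x>-t/2)}=0 .$$
This is the statement recalled in \cite[Section 1.1]{MMM}, written in our variables. That it holds for every $\lambda\in(0,1)$ is due to \cite{Ma06}.
\end{itemize}

\section{Proof of Proposition \ref{PR:asym}}\label{AP:asym}

The argument is in the spirit of \cite{MMT,DiMa}. We give it because the smallness conditions in the multi-soliton theorems of those papers depend on the difference of the speeds. Here $\mu_0$ is fixed and $t\to+\infty$.

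\smallskip
\emph{Step 1. No mass remains away from the solitons.} For $v\in\{-\frac12,0,\frac12\}$, Lemma \ref{LE:I} and \eqref{sep} show that $I(t,vt)$ has a limit $\ell_v$. Fix $D\ge1$. For large $t$, the set
$$\Omega_D(t)=\{x\ge-0.99\,t\ :\ |x-y_j(t)|\ge D\text{ for }j=1,2\}$$
consists of three long intervals, each containing one of the points $vt$.

Let $z$ belong to the interval containing $vt$. The line of speed $-0.995$ through $(t,z)$ meets the ray $x=vt$ at a time $t'\ge t/300$. The two ends of the resulting segment lie on the same side of each soliton, at distance at least $D$. Along the segment, this distance is monotone and varies at rate at least $\frac12$. The error in Lemma \ref{LE:I} therefore has integral $O(e^{-\rho D})$. If $z\le vt$, then $t'\le t$ and
$$I(t,vt)\le I(t,z)\le I(t',vt')+Ce^{-\rho D}.$$
If $z\ge vt$, then $t'\ge t$ and
$$I(t,vt)\ge I(t,z)\ge I(t',vt')-Ce^{-\rho D}.$$
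Thus $|I(t,z)-\ell_v|\le Ce^{-\rho D}+o(1)$, uniformly in $z$. We subtract the values of $I$ at the two ends of each interval, with $I(t,+\infty)=0$. The difference of the two weights is nonnegative, and at least $\frac14$ on the interval. Hence
\begin{equation}\label{gap}
\limsup_{t\to+\infty}\int_{\Omega_D(t)}(U^2+U_x^2)\lesssim e^{-\rho D}.
\end{equation}

\emph{Step 2. Weak convergence near each soliton.} Fix $j$ and let $t_n\to+\infty$. Along a subsequence, $\mu_j(t_n)\to\mu'$ and $y_j(t_n+t)-y_j(t_n)\to\tilde y(t)$, where $|\tilde y(t)|\le C\mu_0|t|$. By (Q1), we may also assume that
$$U(t_n+t,\cdot+y_j(t_n))\rightharpoonup\tilde u(t)\quad\text{for all }t,$$
where $\tilde u$ is a solution with $\|\tilde u(0)-Q\|\lesssim\mu_0$. By \eqref{gap}, for all $t$ and $D$,
$$\int_{|x-\tilde y(t)|>D}(\tilde u^2+\tilde u_x^2)\lesssim e^{-\rho D}.$$
Hence the convergence in (Q5), applied to $\tilde u$, holds in $H^1(\RR)$. Applying (Q4) backwards from large times, we get $\tilde u(0)=Q_\mu(\cdot-r)$ for some $\mu$ and $r$.

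The weak limit of $\eps(t_n,\cdot+y_j(t_n))$ is then $\tilde\eps=Q_\mu(\cdot-r)-Q_{\mu'}$, and $\|\tilde\eps\|\lesssim\delta$. So $|\mu-\mu'|+|r|\simeq\|\tilde\eps\|$, and
$$\tilde\eps=(\mu-\mu')\Lambda Q_{\mu'}-rQ_{\mu'}'+O(\|\tilde\eps\|^2).$$
Since $\tilde\eps$ is orthogonal to $mQ_{\mu'}$ and $mQ_{\mu'}'$, it vanishes. Therefore $w(t,\cdot+y_j(t))\rightharpoonup0$.

\smallskip
\emph{Step 3. Strong convergence.} By \eqref{transport}, for $a>0$,
$$
U(t,x)=U(t-a,x+a/\lambda)-\frac1\lambda\int_0^ah_x(t-a',x+a'/\lambda)\,da' .
$$
For fixed $a$, the integral is bounded in $H^2$ uniformly in $t$. Let $|x-y_j(t)|\le D$. If $a$ is large in terms of $D$, then $x+a/\lambda\in\Omega_{a/2}(t-a)$ for all large $t$. By \eqref{gap}, the first term then has $H^1$ norm $O(e^{-\rho a/4})$ on this interval, for large $t$. Hence $U(t_n,\cdot+y_j(t_n))$ is precompact in $H^1(-D,D)$ for every sequence $t_n\to+\infty$. By Step 2, $w(t,\cdot+y_j(t))\to0$ in $H^1(-D,D)$. Together with \eqref{gap}, this proves \eqref{th3}.

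Finally, \eqref{th3} gives
$$I(t,0)=M(Q_{\mu_1(t)})+o(1),\qquad I(t,-t/2)=M(Q_{\mu_1(t)})+M(Q_{\mu_2(t)})+o(1).$$
Both left sides converge, and $\mu\mapsto M(Q_\mu)$ is strictly increasing near $0$. So $\mu_1(t)$ and $\mu_2(t)$ converge. \qed

\begin{thebibliography}{99}

\bibitem{BBM} T. B. Benjamin, J. L. Bona and J. J. Mahony, Model equations for long waves in nonlinear dispersive systems, Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

\bibitem{Di} K. El Dika, Asymptotic stability of solitary waves for the Benjamin--Bona--Mahony equation, Discrete Contin. Dyn. Syst. 13 (2005), 583--622.

\bibitem{DiMa} K. El Dika and Y. Martel, Stability of $N$ solitary waves for the generalized BBM equations, Dyn. Partial Differ. Equ. 1 (2004), 401--437.

\bibitem{KN} C. J. Knickerbocker and A. C. Newell, Shelves and the Korteweg--de Vries equation, J. Fluid Mech. 98 (1980), 803--818.

\bibitem{Le} R. J. LeVeque, On the interaction of nearly equal solitons in the KdV equation, SIAM J. Appl. Math. 47 (1987), 254--262.

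\bibitem{Ma05} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations, Amer. J. Math. 127 (2005), 1103--1140.

\bibitem{Ma06} Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, SIAM J. Math. Anal. 38 (2006), 759--781.

\bibitem{MM01} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{MMnls} Y. Martel and F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 849--864.

\bibitem{MM} Y. Martel and F. Merle, Inelastic interaction of nearly equal solitons for the BBM equation, Discrete Contin. Dyn. Syst. 27 (2010), 487--532; arXiv:0911.0932.

\bibitem{MMq} Y. Martel and F. Merle, Inelastic interaction of nearly equal solitons for the quartic gKdV equation, Invent. Math. 183 (2011), 563--648; arXiv:0910.3204.

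\bibitem{MMw} Y. Martel and F. Merle, Inelasticity of soliton collisions for the 5D energy critical wave equation, Invent. Math. 214 (2018), 1267--1363; arXiv:1708.09712.

\bibitem{MMM} Y. Martel, F. Merle and T. Mizumachi, Description of the inelastic collision of two solitary waves for the BBM equation, Arch. Ration. Mech. Anal. 196 (2010), 517--574; arXiv:0803.4020.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations, Comm. Math. Phys. 231 (2002), 347--373.

\bibitem{MN} Y. Martel and T. V. Nguyen, Construction of 2-solitons with logarithmic distance for the one-dimensional cubic Schr\"odinger system, Discrete Contin. Dyn. Syst. 40 (2020), 1595--1620.

\bibitem{Mi03} T. Mizumachi, Weak interaction between solitary waves of the generalized KdV equations, SIAM J. Math. Anal. 35 (2003), 1042--1080.

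\bibitem{Mi04} T. Mizumachi, Asymptotic stability of solitary wave solutions to the regularized long-wave equation, J. Differential Equations 200 (2004), 312--341.

\bibitem{Pe} D. H. Peregrine, Calculations of the development of an undular bore, J. Fluid Mech. 25 (1966), 321--330.

\bibitem{PV} D. Pilod and F. Valet, Dynamics of the collision of two nearly equal solitary waves for the Zakharov--Kuznetsov equation, arXiv:2403.02262.

\bibitem{We} M. I. Weinstein, Existence and dynamic stability of solitary wave solutions of equations arising in long wave propagation, Comm. Partial Differential Equations 12 (1987), 1133--1173.

\end{thebibliography}

\end{document}
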